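\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bH}{\mathbb H}\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
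\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\IC}{IC}
\numberwithin{equation}{section}

\begin{document}

\title[Ladder representations of reductive groups]{Resolution of ladder
representations for reductive groups of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Renard has shown that Atobe's ladder representations of $\mathbf{Sp}(2n)$ and
$\mathbf{SO}(2n+1)$ have resolutions of Cousin type, graded by the dimensions
of the orbits of Langlands parameters. We define ladder representations in all
types, exceptional types included, by a condition on their exponents. We prove
that each of them has a unique resolution of Cousin type, which determines the
signs in its character formula. The only assumption is that the relevant graded
Hecke algebra is of geometric type; this holds for classical groups, for
unipotent representations, and for all tame groups when $p$ does not divide the
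order of the Weyl group. We also prove a converse.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cG$ be the group of rational points of a connected reductive group over a
non-Archimedean local field $F$. The class of an irreducible representation
$\pi$ of $\cG$ has a unique expansion $[\pi]=\sum_Xm_X[X]$ in standard
representations. This expansion is explicit for the ladder representations of
$\mathbf{GL}_m(F)$ \cite{LM14}, and for those which Atobe \cite{Ato24} has
defined for $\mathbf{Sp}(2n,F)$ and $\mathbf{SO}(2n+1,F)$. For the latter,
Renard \cite{Ren26b} proves that the non-zero coefficients are $(-1)^{\deg X}$,
where $\deg X$ is the difference between the dimensions of the orbits of the
Langlands parameters of $X$ and of $\pi$, and that the expansion comes from an
exact sequence graded by this degree. His proof relies on Atobe's formula and
on the calculus of derivatives for these two families of groups, and he asks
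how far the phenomenon extends. We show that it occurs in every type.

By Solleveld \cite{Sol22}, $\pi$ corresponds to a module over a graded Hecke
algebra $\bH$ extended by a finite group. Assume that $\bH$ is \emph{of
geometric type}, i.e.\ attached by Lusztig to a cuspidal local system. This is
conjectured to be always true, and it is known in the cases listed in
\S\ref{ssec:padic}. Each simple root $\alpha$ then has a parameter
$k_\alpha\in\{1,\frac32,2,\ldots\}$. We call $\pi$ a \emph{ladder
representation} if the weights $\lambda$ of its module, which record the
exponents of its minimal Jacquet modules, satisfy
\[\alpha(\lambda)\notin\{0\}\cup\{1-k_\alpha,2-k_\alpha,\ldots,k_\alpha-1\}
\qquad\text{for every simple root }\alpha.\]
Degrees are defined by orbit dimensions as above (\S\ref{sec:main}). For every
ladder representation $\pi$, we prove (Theorem \ref{thm:main}) that
\begin{enumerate}
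\item $(-1)^{\deg X}m_X\geq0$ for all $X$;
\item there is an exact sequence, unique up to a unique isomorphism,
\[\cdots\to\cX_2\to\cX_1\to\cX_0\to\pi\to0,\qquad
\cX_j=\bigoplus_{\deg X=j}X^{\oplus|m_X|}.\]
\end{enumerate}

The class contains Atobe's representations, strictly, and \S\ref{sec:atobe}
deduces the main theorem of \cite{Ren26b} from ours. The result also applies to
the other classical groups, split or not. For a split group of any type, for
instance $E_8$, it applies to every irreducible Iwahori-spherical
representation whose minimal Jacquet module is semisimple. We do not compute
the $|m_X|$ in general; they can exceed $1$, already for $\mathbf{SL}_6(F)$
(Remark \ref{rmk:SL6}).

The ladder condition is sharp in the following sense (Theorem
\ref{thm:converse}). Suppose that a discrete series occurs in the expansion of
an irreducible $\bH$-module $L$. Then $L$ and its Iwahori--Matsumoto dual both
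have a resolution as in (2) \emph{if and only if} $L$ is a ladder module.

\subsection*{Earlier resolutions by standard modules}
The closest results are the following.
\begin{itemize}
\item For $\mathbf{GL}_m$, Barbasch and Ciubotaru \cite{BC15} relate the ladder
representations to the calibrated modules of Hecke algebras (\cite{Ram04},
\cite{KR02}), and resolve them by means of the Arakawa--Suzuki functor. Their
point of view suggested our definition. Another construction is in
\cite{Ren26a}.
\item For $\mathbf{Sp}(2n)$ and $\mathbf{SO}(2n+1)$, there is the theorem of
\cite{Ren26b} recalled above. We take from that paper the grading by orbit
dimensions, and the idea of using Johnson's step by step construction
\cite{Joh84}.
\item For cyclotomic Hecke algebras, Bowman, Norton and Simental \cite{BNS21}
construct BGG resolutions of unitary modules. In type $A$, Chan and Zhou
\cite{CZ26} study the extension groups between Speh modules and calibrated
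modules.
\end{itemize}

\subsection*{Structure of the proof}
We use neither a character formula nor a classification of the ladder modules.
Write $c(L)$ for the codimension of the orbit attached to an irreducible module
$L$, and $\widehat L$ for its Iwahori--Matsumoto dual.

\emph{The construction} (\S\ref{ssec:criterion}). Successive kernels produce
the resolution exactly when the extension groups from $L$ to each costandard
module vanish below the degree of that module. This parallels the
characterization of Kostant modules in category $\mathcal O$ \cite{BH09}.

\emph{The vanishing} (\S\ref{ssec:vanishing}). By Frobenius reciprocity, we are
reduced to the groups $\Ext^i(L,T)$ with $T$ tempered. The closure order bounds
$i$ from above in terms of $c(L)$. Chan's duality \cite{Cha16} converts the
upper bound for $\widehat L$ into a lower bound for $L$. The bound obtained is
the required one when $c(L)+c(\widehat L)$ takes its smallest possible value.

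\emph{The codimensions} (\S\ref{sec:codim}). This value is attained precisely
by the ladder modules. The essential case is that of a tempered ladder module.
There we show that a component of the fixed locus in a generalized Springer
fibre is finite, using the partition of De Concini, Lusztig and Procesi
\cite{DLP88}.

\subsection*{On the use of artificial intelligence}
This text was produced by an AI assistant. No computer calculation enters the
proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded Hecke algebras of geometric type}\label{ssec:hecke}
Let $G$ be a connected complex reductive group, $P=MU$ a parabolic subgroup,
and $\cE$ an irreducible cuspidal local system on a nilpotent orbit
$\cC\subset\fm$. Fix $v\in\cC$; it is distinguished in $\fm$. Let $\ft$ be the
centre of $\fm$, with its real form $\ft_\bR$, and put $r=\dim\ft$. The
indivisible roots of $\ft$ in $\fg$ form a root system $R$ with Weyl group
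$W=N_G(M)/M$, and $P$ determines $R^+$ and the set $\Pi$ of simple roots. Let
$S_a$ be the irreducible $\mathfrak{sl}_2$-module of dimension $a$. From the
list in \cite{Lus88}, 2.13, one reads that, under an $\mathfrak{sl}_2$-triple
of $\fm$ containing $v$,
\begin{equation}\label{eq:rootspace}
\fg_\alpha\simeq S_{2k_\alpha-1}\oplus S_{2k_\alpha-3}\oplus\cdots,\qquad
\dim\fg_{2\alpha}=\begin{cases}0&\text{if }k_\alpha\in\bZ,\\
1&\text{if }k_\alpha\notin\bZ,\end{cases}
\end{equation}
for some $k_\alpha\in\{1,\frac32,2,\ldots\}$.

The algebra $\bH$ is $\bC[W]\otimes S(\ft^*)$, with the relations
\[\omega\,w_\alpha-w_\alpha\,w_\alpha(\omega)=k_\alpha\,\omega(\alpha^\vee)
\qquad(\omega\in\ft^*,\ \alpha\in\Pi),\]
where $w_\alpha$ is the reflection in $\alpha$. It is Lusztig's algebra
specialized at $\mathbf r=\frac12$. Our modules are finite-dimensional and
their $S(\ft^*)$-weights lie in $\ft_\bR$; the groups $\Ext$ are computed among
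all modules. Central characters are $W$-orbits of weights, and $\Ext^\bullet$
vanishes between modules with different central characters.

For $I\subset\Pi$, let $P_I=G_IN_I\supset P$ be the corresponding parabolic
subgroup and $\ft^I$ the centre of $\fg_I$. The subalgebra
$\bH_I=\bC[W_I]\otimes S(\ft^*)$ is the algebra attached to $(G_I,M,\cE)$, so
everything proved for $\bH$ applies to it.

\subsection{Standard and costandard modules}\label{ssec:std}
An irreducible $\bH_I$-module $T$ is \emph{essentially tempered}, with exponent
$\nu\in\ft^I$, if its weights lie in
$\nu-\sum_{\alpha\in I}\bR_{\geq0}\alpha^\vee$. It is \emph{tempered} if
$\nu=0$, and a \emph{discrete series} if moreover $\bR_{\geq0}$ can be replaced
by $\bR_{>0}$. We call $T$ a \emph{Langlands datum} if it is essentially
tempered and $\alpha(\nu)>0$ for $\alpha\in\Pi\smallsetminus I$. Its standard
and costandard modules are
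\[X(T)=\bH\otimes_{\bH_I}T,\qquad J(T)=\Hom_{\bH_I}(\bH,T).\]
They have the same weights. By \cite{Eve96} (see also \cite{KR02}), $X(T)$ has
a unique irreducible quotient $L(T)$, the module $T$ is a direct summand of
$L(T)|_{\bH_I}$, and $T\mapsto L(T)$ is a bijection from Langlands data to
irreducible modules. Every irreducible tempered $\bH$-module is a direct
summand of $\bH\otimes_{\bH_I}\delta$ for some $I$ and some discrete series
$\delta$ of $\bH_I$ \cite{Sol12}.

\subsection{The geometric parametrization}\label{ssec:geom}
For $y$ nilpotent, $h(y)$ denotes $-\frac12$ times the neutral element of an
$\mathfrak{sl}_2$-triple attached to $y$, so that $[h(y),y]=-y$. For
$\lambda\in\ft_\bR$, put $s=s(\lambda)=\lambda+h(v)$. Numerical subscripts
denote eigenspaces of $\mathrm{ad}\,s$. The connected group $G_0=Z_G(s)$ has
finitely many orbits in $\fg_{-1}$. Consider the action map
\[\mathrm{pr}:\dot\fg_\lambda=G_0\times_{G_0\cap P}
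\big((\cC\cap\fm_{-1})+\fu_{-1}\big)\longrightarrow\fg_{-1}.\]
On this and similar varieties, $\dot\cE$ denotes the local system induced by
$\cE$; it has finite monodromy. Put $\cK_\lambda=\mathrm{pr}_!\dot\cE$. The
$s(w\lambda)$, $w\in W$, are conjugate under $G$, which allows us to regard all
the $\cK_{w\lambda}$ as complexes on the same space $\fg_{-1}$. Let
$\cK=\bigoplus_{\mu\in W\lambda}\cK_\mu$.

We use the following results of Lusztig (\cite{Lus95}, \S8, \cite{Lus95b},
\cite{Lus02}), in the form given in \cite{AMS18}, \S3, \cite{Sol25}, Theorems
A--D, and \cite{Sol23}. Our standard modules are the
$\mathrm{sgn}^*E_{y,s,-1/2,\xi}$ of the last two papers.
\begin{itemize}
\item[(G1)] One has $\mathrm{pr}_!\dot\cE=\mathrm{pr}_*\dot\cE$, and
$\cK=\bigoplus_\phi V_\phi\otimes\IC_\phi$, where $\phi=(O_\phi,\xi)$ runs over
certain pairs of an orbit and an irreducible equivariant local system, and the
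$V_\phi$ are non-zero graded vector spaces. The $\bH$-modules with generalized
central character $W\lambda$ are the finite-dimensional modules over
$A=\Ext^\bullet_{G_0}(\cK,\cK)$ on which $H^{>0}_{G_0}(\mathrm{pt})$ is
nilpotent. The irreducible ones are the $V_\phi$. The space $\ft^*$ acts by
equivariant Chern classes, and the projector onto $\cK_\mu$ cuts out the
generalized weight space of weight $\mu$.
\item[(G2)] Let $y\in O_\phi$, and view $\xi$ as a representation of
$Z=Z_{G_0}(y)$. The standard module with quotient $V_\phi$ is
$\Hom_Z(\xi,H^\bullet(i_y^!\cK))$. We call $(y,\xi)$ the parameter of $V_\phi$.
If $y\in\fg_I$ is the nilpotent parameter of a Langlands datum $T$, it is also
that of $L(T)$.
\item[(G3)] $V_\phi$ is essentially tempered with exponent $\nu$ if and only if
$s=h(y)+\nu$ with $\nu$ central, for a suitable triple; the orbit $O_\phi$ is
then open. If $V_\phi$ is a discrete series, $y$ is distinguished.
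\item[(G4)] Let $\cP_y=\{gP\in G/P:\Ad(g^{-1})y\in\cC+\fu\}$ and
$d=\frac12(\dim Z_G(y)-\dim Z_M(v))$. Then $\dim\cP_y\leq d$. If $V_\phi$ is
tempered, $(y,\xi)$ belongs to the generalized Springer series of $\cE$, that
is, $\xi$ occurs in $H^{2d}_c(\cP_y,\dot\cE)$ \cite{Lus84}.
\end{itemize}

For $L=V_\phi$, let $c(L)$ be the codimension of $O_\phi$ in $\fg_{-1}$. For a
Langlands datum, put $c(T)=c(L(T))$.

\begin{lemma}\label{lem:radical}
The kernel $K$ of $X(T)\to L(T)$ has a submodule $K'$ with the following
properties: $K/K'$ is a direct sum of irreducible modules of codimension
$c(T)-1$, and the constituents of $K'$ have codimension $\leq c(T)-2$.
\end{lemma}

\begin{proof}
Give $\Hom(V_\psi,V_{\psi'})\otimes\Ext^m_{G_0}(\IC_\psi,\IC_{\psi'})\subset A$
the degree $m$. This is a non-negative grading, and $A^0$ is semisimple. By
(G2), $X=X(T)$ is a graded $A$-module, with
\[X^m=\bigoplus_\psi V_\psi\otimes\Hom_Z(\xi,H^m(i_y^!\IC_\psi)).\]
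Let $L(T)=V_\phi$ and $e=\dim O_\phi$. The pair $\psi=\phi$ contributes once,
for $m=e$. By the cosupport conditions, any other $\psi$ contributes only for
$e<m\leq\dim O_\psi$. Hence $K=X^{\geq e+1}$, and we take $K'=X^{\geq e+2}$.
\end{proof}

\subsection{Duality}\label{ssec:duality}
Let $Y^\bullet$ be the linear dual of $Y$, made into a module by the
anti-involution which fixes $\ft^*$ and the $w_\alpha$. It has the same weights
as $Y$, and $\Ext^i(Y,Y')\simeq\Ext^i(Y'^\bullet,Y^\bullet)$. Let $\widehat Y$
be the twist of $Y^\bullet$ by the Iwahori--Matsumoto involution
$\omega\mapsto-\omega$, $w_\alpha\mapsto-w_\alpha$. Its weights are the
opposites of those of $Y$. Theorems 1.1 and 1.2 of \cite{Cha16}, combined with
the functor $\bullet$, give the following.
\begin{itemize}
\item[(E1)] For irreducible $L$ and $T$, the space $\Ext^i_\bH(L,T)$ is dual to
$\Ext_\bH^{r-i}(\widehat L,T^\dagger)$. Here
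$T^\dagger=((T^\bullet)^*)^\bullet$, with $*$ the contragredient. Its weights
are the images of those of $T$ under $-w_0$, where $w_0\in W$ is the longest
element. In particular $T^\dagger$ is essentially tempered if $T$ is.
\item[(E2)] If $G$ is semisimple, $\delta$ is a discrete series and $T$ is
irreducible and tempered, then $\Ext^i_\bH(\delta,T)=0$ for $i>0$.
\end{itemize}

\section{Ladder modules}\label{sec:ladder}

For $\alpha\in R$, put
$E_\alpha=\{0\}\cup\{1-k_\alpha,2-k_\alpha,\ldots,k_\alpha-1\}$.

\begin{defi}
A \emph{ladder module} is an irreducible $\bH$-module such that
$\alpha(\lambda)\notin E_\alpha$ for all its weights $\lambda$ and all
$\alpha\in\Pi$.
\end{defi}

If $L$ is a ladder module, so is $\widehat L$, and the constituents of
$L|_{\bH_I}$ are ladder modules for $\bH_I$. The next lemma adapts the analysis
of calibrated modules in \cite{Ram04} and \cite{KR02}.

\begin{lemma}\label{lem:weights}
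The generalized weight spaces of a ladder module $L$ have dimension at most
one. Any two weights are joined by a chain of weights whose steps are of the
form $\lambda\mapsto w_\alpha\lambda$, with $\alpha\in\Pi$ and
$\alpha(\lambda)\neq\pm k_\alpha$.
\end{lemma}

\begin{proof}
The intertwiners $\varphi_\alpha=w_\alpha\alpha-k_\alpha$ satisfy the braid
relations, and so define elements $\varphi_w$, $w\in W$. One has
$\omega\varphi_w=\varphi_w\,w^{-1}(\omega)$ and
$\varphi_\alpha^2=k_\alpha^2-\alpha^2$. Let $e\in L$ be an eigenvector of
weight $\lambda$. The span of the $\varphi_we$ is stable under $S(\ft^*)$ and
the $\varphi_\alpha$. The simple roots act invertibly on $L$, so this span is
also stable under $w_\alpha=(\varphi_\alpha+k_\alpha)\alpha^{-1}$, and it
equals $L$.

If $\varphi_we\neq0$, the ladder condition, applied along a reduced expression
of $w$, shows that no root $\beta>0$ with $w\beta<0$ vanishes at $\lambda$. The
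stabilizer of $\lambda$ is generated by the reflections in the roots which
vanish at $\lambda$, so each of its cosets contains only one such $w$. This
proves the first assertion.

For the second, it suffices to show that $e'=\varphi_\alpha e$ is zero when
$\alpha(\lambda)=\pm k_\alpha$. Otherwise, the above argument applied to $e'$
shows that the weight space of $\lambda$ is spanned by $\varphi_\alpha e'$. But
$\varphi_\alpha e'=\varphi_\alpha^2e=0$.
\end{proof}

\begin{rmk}\label{rmk:calibrated}
If $M$ is a torus, then $k_\alpha=1$ and $E_\alpha=\{0\}$ for all $\alpha$. The
ladder modules are then exactly the irreducible \emph{calibrated} modules,
those on which $S(\ft^*)$ acts semisimply. One inclusion is Lemma
\ref{lem:weights}. For the other, if $\alpha e=0$ with $e\neq0$, then
$\alpha w_\alpha e=2e$, so $\alpha$ does not act semisimply.
\end{rmk}

\section{The grading and the main theorem}\label{sec:main}

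\subsection{Codimensions and weights}
For $\lambda\in\ft_\bR$ and $I\subset\Pi$, put, with the grading defined by
$s(\lambda)$,
\[a^I(\lambda)=\dim(\fn_I)_1-\dim(\fn_I)_0,\qquad a=a^\emptyset,\qquad
a_I=a-a^I.\]
Thus $a_I$ is the function $a$ of the group $G_I$. By \eqref{eq:rootspace}, the
eigenvalues of $h(v)$ on $\fg_\alpha$ are the $j\in k_\alpha+\bZ$ with
$|j|<k_\alpha$, with multiplicity $k_\alpha-|j|$. Adding the contribution of
$\fg_{2\alpha}$, we find
\begin{equation}\label{eq:epsilon}
\begin{gathered}
a^I(\lambda)=\sum_{\alpha\in R^+\smallsetminus R_I}
\epsilon_\alpha(\alpha(\lambda)),\\
\epsilon_\alpha(x)=\begin{cases}
1&\text{if }x\in E_\alpha\cup\{k_\alpha\}\text{ and }x>0,\\
-1&\text{if }x\in E_\alpha\text{ and }x\leq0,\\
0&\text{otherwise}.\end{cases}
\end{gathered}
\end{equation}
In particular $a^I$ is $W_I$-invariant. Put $z=\dim\fg_0-\dim\fg_{-1}$; it only
depends on $W\lambda$.

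\begin{lemma}\label{lem:codim}\leavevmode
\begin{enumerate}
\item[(a)] If $\lambda$ is a weight of a Langlands datum $T$ for $\bH_I$, then
$c(T)=a^I(\lambda)$.
\item[(b)] If $\lambda$ is a weight of an irreducible $\bH$-module $L$, then
$c(L)\geq a^I(\lambda)$ for every $I$.
\item[(c)] $a(\lambda)+a(-\lambda)=r-z$. In particular $z$ is the same for
$\lambda$ and $-\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\fn_I$ be the nilradical opposite to $\fn_I$. Then $(\bar\fn_I)_{-j}$
is dual to $(\fn_I)_j$.

(a) By (G2) and (G3), $c(T)$ is the dimension of the cokernel of
$\mathrm{ad}\,y:\fg_0\to\fg_{-1}$, where $y\in\fg_I$ and $s=h(y)+\nu$. On the
eigenspace of $\mathrm{ad}\,\nu$ for the eigenvalue $e$, this map goes from the
$\mathfrak{sl}_2$-weight $2e$ to the weight $2e+2$. It is surjective if
$e\geq0$ and injective if $e<0$. The eigenspaces with $e<0$ add up to
$\bar\fn_I$, so $c(T)=\dim(\bar\fn_I)_{-1}-\dim(\bar\fn_I)_0$.

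(b) By (G1), the orbit of $L$ lies in the support of $\cK_\lambda$, hence in
the closed set $\Ad(G_0)(\fp_I)_{-1}$. The dimension of this set is at most
$\dim(\bar\fn_I)_0+\dim(\fp_I)_{-1}=\dim\fg_{-1}-a^I(\lambda)$.

(c) The eigenvalues of $h(v)$ on each root space are symmetric about $0$. Hence
$a(-\lambda)=\dim\fu_{-1}-\dim\fu_0$, for the grading defined by $s(\lambda)$.
It follows that
$a(\lambda)+a(-\lambda)=\dim(\fg/\fm)_{-1}-\dim(\fg/\fm)_0$. Finally
$\dim\fm_0-\dim\fm_{-1}=r$, because $v$ is distinguished.
\end{proof}

Fix an irreducible module $L$. For $X=X(T)$ with the central character of $L$,
put
\[\deg X=\deg T=\deg L(T)=c(L)-c(T).\]
This is the dimension of the orbit of $X$ minus that of the orbit of $L$.

\begin{defi}
A \emph{Cousin resolution} of $L$ is an exact sequence
$\cdots\to\cX_1\to\cX_0\to L\to0$ in which $\cX_j$ is a finite direct sum of
standard modules of degree $j$.
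\end{defi}

Necessarily $\cX_j=0$ for $j>c(L)$.

\subsection{Representations of $p$-adic groups}\label{ssec:padic}
Let $\Gamma$ be a finite group acting linearly on $\ft_\bR$ and preserving the
simple roots, the simple coroots and $k$. Let $\natural$ be a $2$-cocycle of
$\Gamma$, and $\widetilde\bH=\bH\rtimes\bC[\Gamma,\natural]$. The standard
modules of $\widetilde\bH$ are the modules induced from the irreducible modules
of $\bH_I\rtimes\bC[\Gamma_\nu,\natural]$ whose restriction to $\bH_I$ is a sum
of Langlands data with exponent $\nu$. Here $\Gamma_\nu$ is the stabilizer of
$\nu$. An irreducible (resp.\ standard) $\widetilde\bH$-module restricts to a
direct sum of $\Gamma$-conjugate irreducible (resp.\ standard) $\bH$-modules.
The group $\Gamma$ preserves the ladder condition, and it preserves $c$ by
Lemma \ref{lem:codim}(a) and \eqref{eq:epsilon}. So ladder modules, degrees and
Cousin resolutions make sense for $\widetilde\bH$.

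Let $\sigma$ be a unitary supercuspidal representation of a Levi subgroup of
$\cG$. Consider the representations of finite length of $\cG$ whose cuspidal
supports are twists of $\sigma$ by positive unramified characters. They form a
category equivalent to that of the finite-dimensional modules with real weights
over a twisted graded Hecke algebra. The equivalence respects parabolic
induction, Jacquet functors and temperedness (\cite{Sol22}, Theorems B and C),
and standard modules (\cite{Sol23}, \S\S5--6). A \emph{geometric model} is such
an equivalence in which the algebra is one of the $\widetilde\bH$ above.
Geometric models exist in the following cases.
\begin{itemize}
\item Classical groups, not necessarily quasi-split; inner forms of
$\mathbf{GL}_m$ and $\mathbf{SL}_m$; principal series of quasi-split groups;
unipotent representations of any group (\cite{Sol25}, Theorem E). Here the
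model comes from the local Langlands correspondence, $\fg_{-1}$ is the variety
of Langlands parameters with a given infinitesimal character, and our degree is
that of \cite{Ren26b}.
\item Any $\cG$ which splits over a tamely ramified extension, when the
residual characteristic $p$ does not divide the order of the absolute Weyl
group. Indeed, Lusztig's conjecture on the parameters of Hecke algebras implies
that the graded algebras are of geometric type (see \cite{Sol23},
Introduction), and Ohara proves it for these groups (\cite{Oha25}, \S4.6). One
chooses the same cuspidal datum for $\Gamma$-conjugate components of $R$.
\end{itemize}
A geometric model being fixed, a \emph{ladder representation} of $\cG$ is an
irreducible representation which corresponds to a ladder module.

\subsection{The main theorem}

\begin{thm}[Main theorem]\label{thm:main}
Let $\pi$ be a ladder module of $\bH$ or of $\widetilde\bH$, or a ladder
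representation of $\cG$ for some geometric model. Write $[\pi]=\sum_Xm_X[X]$ in
the basis of standard modules.
\begin{enumerate}
\item For every $X$, $(-1)^{\deg X}m_X\geq0$.
\item $\pi$ has a Cousin resolution, unique up to a unique isomorphism, and its
terms are $\cX_j=\bigoplus_{\deg X=j}X^{\oplus|m_X|}$.
\end{enumerate}
\end{thm}

\begin{thm}[Converse]\label{thm:converse}
Let $G$ be semisimple, and let $L$ be an irreducible $\bH$-module such that
$m_T\neq0$ for some discrete series $T$ of $\bH$. Then $L$ is a ladder module
if and only if both $L$ and $\widehat L$ have Cousin resolutions. In
particular, for a discrete series $\delta$, the module $\widehat\delta$ has a
Cousin resolution if and only if $\delta$ is a ladder module.
\end{thm}

\begin{rmk}\label{rmk:SL6}
The coefficients need not be $\pm1$. For $\mathbf{GL}_3(F)$, write
$[\mathbf 1]=[X_0]-[X_a]-[X_b]+[\mathrm{St}]$, and let $L_a$ be the irreducible
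quotient of $X_a$, so that $[L_a]=[X_a]-[\mathrm{St}]$. Let $\chi\neq1$ be a
quadratic character of $F^\times$. The irreducible representation
$\mathbf 1\times\chi L_a$ of $\mathbf{GL}_6(F)$ has no non-trivial self-twist,
so its restriction $\pi$ to $\mathbf{SL}_6(F)$ is irreducible. Its central
character is regular for $R=A_2\times A_2$, so $\pi$ is a ladder
representation. The standard modules with classes $[X_a\times\chi\mathrm{St}]$
and $[\mathrm{St}\times\chi X_a]$ both have coefficient $1$. They have no
non-trivial self-twist and are exchanged by $\chi$, so they restrict to the
same standard module of $\mathbf{SL}_6(F)$. Its coefficient in $[\pi]$ is $2$.
\end{rmk}

\begin{rmk}
For unequal parameters, being calibrated is not sufficient. Take
$G=\mathrm{SO}_8$ and $M=\mathrm{GL}_1^2\times\mathrm{SO}_4$. Then $R=B_2$,
with $k=1$ for the root $x_1-x_2$ and $k=2$ for the root $x_2$. The standard
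module with $I=\{x_2\}$ and $T$ of weight $(1,-2)$ has two constituents: the
discrete series of weight $(-1,-2)$, and the quotient $L$ with weights
$(1,-2)$, $(-2,1)$, $(-2,-1)$. Thus $L$ has a Cousin resolution (of length
$c(L)=1$), but is not a ladder module. By Theorem \ref{thm:converse}, the
calibrated module $\widehat L$ has none.
\end{rmk}

\section{The codimension of a ladder module}\label{sec:codim}

In this section we show that the bound $c(L)\geq a(\lambda)$ of Lemma
\ref{lem:codim}(b) is an equality for ladder modules.

\subsection{Tempered ladder modules}
The first lemma is vacuous when $M$ is a torus.

\begin{lemma}\label{lem:braden}
Let $s\in\fm$ be such that $2s$ is the derivative of a cocharacter
$t\mapsto t^{2s}$ of $M$, and grade $\fm$ by $\mathrm{ad}\,s$. Assume that
$\cC\cap\fm_{-1}=\emptyset$. For $x\in\fm_{-1}$, put
$\cC_x=\cC\cap(x+\fm_{<-1})$. Then $H^\bullet_c(\cC_x,\cE)=0$ for all $x$.
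\end{lemma}

\begin{proof}
Let $t\in\bC^\times$ act on $\fm$ by $t^{-2}\Ad(t^{-2s})$. The fixed locus is
$\fm_{-1}$, the attracting locus is $\fm_{\leq-1}$, and $\cE$ is equivariant.
Cuspidal local systems are clean (\cite{Lus88}, \S2), so the extension of $\cE$
by zero is a shifted intersection cohomology complex, pure of weight $0$. (We
use weights after the usual reduction to a finite field.) Let $\Phi$ be its
hyperbolic localization on $\fm_{-1}$. The stalk of $\Phi$ at $x$ is
$H^\bullet_c(\cC_x,\cE)$. Hyperbolic localization preserves purity
\cite{Bra03}, so $\Phi$ is pure of weight $0$.

Suppose that $\Phi\neq0$, and take $x$ general in an irreducible component of
its support. Then $H^\bullet_c(\cC_x,\cE)\neq0$, and each $H^i_c(\cC_x,\cE)$ is
pure of weight $i$. The spectral sequence
\[H^\bullet_{\bC^\times}(\mathrm{pt})\otimes H^\bullet_c(\cC_x,\cE)
\Longrightarrow H^\bullet_{c,\bC^\times}(\cC_x,\cE)\]
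therefore degenerates, and its abutment is infinite-dimensional. But
$x\notin\cC$, so $\bC^\times$ acts on $\cC_x$ with finite stabilizers, and the
abutment is finite-dimensional. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:tempered}
Let $T$ be an irreducible essentially tempered $\bH$-module whose generalized
weight spaces have dimension at most one. Then $a(\lambda)=0$ for some weight
$\lambda$ of $T$.
\end{prop}

\begin{proof}
A central twist does not change $a$, so we may assume that $T$ is tempered. Let
$(y,\xi)$ be its parameter, so that $s=h(y)$, and let $Z=Z_{G_0}(y)$. Let
$Q=G_0Q_u$ be the parabolic subgroup with Lie algebra $\fg_{\leq0}$. By
Jacobson--Morozov theory, $\Ad(Q)y$ is open in $\fg_{\leq-1}$, and
$\Ad(Q_u)y=y+\fg_{<-1}$.

\emph{Step 1: a piece of $\cP_y$.} As in \cite{DLP88}, cut $\cP_y$ by the
$Q$-orbits in $G/P$. The pieces are $Z$-stable. By (G4), $\xi$ occurs in
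$H^{2d}_c(\Sigma,\dot\cE)$ for one of them, say $\Sigma$; in particular
$\dim\Sigma=d$. Each $Q$-orbit contains a point fixed by a maximal torus of
$G_0$. After conjugating $(y,s)$, we may thus assume that
$\Sigma=\cP_y\cap QP/P$ and that $s\in\fm$. Then $\Sigma=f^{-1}(y)$, where $f$
is the action map
\[f:Y=Q\times_{Q\cap P}\big((\cC\cap\fm_{\leq-1})+\fu_{\leq-1}\big)
\longrightarrow\fg_{\leq-1}.\]
The projections $Q\to G_0$ and $\fg_{\leq-1}\to\fg_{-1}$ induce a map
\[g:Y\longrightarrow G_0\times_{G_0\cap P}\fp_{-1}.\]

\emph{Step 2: $\cC$ meets $\fm_{-1}$.} The orbit map $Q_u\to y+\fg_{<-1}$ has a
section, since $Q_u$ is unipotent. Hence $Y'=f^{-1}(y+\fg_{<-1})$ is isomorphic
to $\fg_{<-1}\times\Sigma$, compatibly with $\dot\cE$, and
$H^\bullet_c(Y',\dot\cE)\neq0$. On the other hand, $Y'$ is a union of fibres of
$g$. Using a section of $Q_u\to Q_u/(Q_u\cap P)$, we see that each fibre of $g$
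is the product of an affine space and a variety $\cC_x$, $x\in\fm_{-1}$, with
the local system coming from the second factor. If $\cC\cap\fm_{-1}$ were
empty, Lemma \ref{lem:braden} would give $g_!\dot\cE=0$, hence
$H^\bullet_c(Y',\dot\cE)=0$.

After conjugating by $M$, we may therefore assume that $v\in\fm_{-1}$ and
$h(v)\in\fm_0$. Then $s-h(v)$ is a semisimple element which centralizes the
distinguished element $v$, so it lies in $\ft$. Thus $s=s(\lambda)$ for some
$\lambda$ in the central character of $T$.

\emph{Step 3: the fixed locus.} The grading of $\fm$ is now the one defined by
$h(v)$. Hence $\cC\cap\fm_{\leq-1}=(\cC\cap\fm_{-1})+\fm_{<-1}$, and this set
is open in $\fm_{\leq-1}$. So $Y$ is smooth and irreducible. As $f$ is
$Q$-equivariant and $y$ lies in the open orbit, $\Sigma$ is smooth and
equidimensional, of dimension $d$. Likewise the fibre $\Sigma_0$ of
$\mathrm{pr}:\dot\fg_\lambda\to\fg_{-1}$ over $y$ is smooth and
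equidimensional, of dimension
\[e=\dim\dot\fg_\lambda-\dim\fg_{-1}=-a(\lambda).\]
Let $t\in\bC^\times$ act on $Y$ by
$t\cdot[q,x]=[t^{-2s}qt^{2s},t^{-2}\Ad(t^{-2s})x]$. This action preserves the
closed subvariety $\Sigma$. As $t\to0$, every point of $Y$ tends to its image
under $g$, which lies in $\dot\fg_\lambda\subset Y$. Hence every connected
component of $\Sigma$ meets $\Sigma_0=\Sigma\cap\dot\fg_\lambda$, and the
restriction map
\[H^0(\Sigma,\dot\cE)\longrightarrow H^0(\Sigma_0,\dot\cE)\]
is injective.

\emph{Step 4: conclusion.} Consider a local system with finite monodromy on a
smooth equidimensional variety. Its $H^0$ is canonically isomorphic to its top
cohomology with compact supports, these being the invariants and the
coinvariants of the monodromy. So $\xi$ occurs in $H^0(\Sigma,\dot\cE)$, hence
in $H^0(\Sigma_0,\dot\cE)$, hence in $H_c^{2e}(\Sigma_0,\dot\cE)$.

The map $\mathrm{pr}$ is a locally trivial fibration over the open orbit of
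$y$. By (G1), $H_c^\bullet(\Sigma_0,\dot\cE)=H^\bullet(\Sigma_0,\dot\cE)$, and
this space is $H^\bullet(i_y^!\cK_\lambda)$ up to a shift. By (G1) and (G2),
the generalized weight space $T_\lambda$ is
$\Hom_Z(\xi,H_c^\bullet(\Sigma_0,\dot\cE))$. We have found non-zero
contributions to it in the degrees $0$ and $2e$. Thus $\lambda$ is a weight,
and $\dim T_\lambda=1$ forces $e=0$.
\end{proof}

\subsection{A numerical characterization}

\begin{prop}\label{prop:numerical}
For every irreducible module $L$,
\[c(L)+c(\widehat L)\geq r-z,\]
with equality if and only if $L$ is a ladder module. In that case
$c(L)=a(\lambda)$ for every weight $\lambda$ of $L$.
\end{prop}

\begin{proof}
For a weight $\lambda$ of $L$, Lemma \ref{lem:codim}(b) gives
$c(L)\geq a(\lambda)$ and $c(\widehat L)\geq a(-\lambda)$. The inequality
follows from Lemma \ref{lem:codim}(c).

Let $L$ be a ladder module. For $\alpha\in\Pi$, \eqref{eq:epsilon} gives
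\[a(\lambda)-a(w_\alpha\lambda)
=\epsilon_\alpha(\alpha(\lambda))-\epsilon_\alpha(-\alpha(\lambda)).\]
Both terms vanish if $\alpha(\lambda)\notin E_\alpha\cup\{\pm k_\alpha\}$. By
Lemma \ref{lem:weights}, $a$ is therefore constant on the weights of $L$. Write
$L=L(T)$, with $T$ a Langlands datum for $\bH_I$. As a summand of $L|_{\bH_I}$,
$T$ is a ladder module for $\bH_I$. By Lemma \ref{lem:weights} and Proposition
\ref{prop:tempered}, applied to $G_I$, it has a weight $\lambda$ with
$a_I(\lambda)=0$. Lemma \ref{lem:codim}(a) gives
$c(L)=a^I(\lambda)=a(\lambda)$. The same result for $\widehat L$ gives
$c(\widehat L)=a(-\lambda)$, whence the equality.

Conversely, the equality forces $c(L)=a(\lambda)$ and
$c(\widehat L)=a(-\lambda)$ for every weight $\lambda$. Lemma
\ref{lem:codim}(b) with $I=\{\alpha\}$ then gives
$\epsilon_\alpha(\pm\alpha(\lambda))\geq0$ for both signs. By
\eqref{eq:epsilon}, $\alpha(\lambda)\notin E_\alpha$.
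\end{proof}

\section{Construction of the resolution}\label{sec:construction}

\subsection{Successive kernels}\label{ssec:criterion}
For an $\bH$-module $Y$ and a Langlands datum $T$ for $\bH_I$, put
\[H^i(Y,T)=\Ext^i_{\bH_I}(Y,T)=\Ext^i_\bH(Y,J(T)).\]
By \S\ref{ssec:std}, $H^0(L(T),T)\neq0$.

\begin{lemma}\label{lem:orth}\leavevmode
\begin{enumerate}
\item[(a)] If all the constituents of $Y$ have codimension $<c(T)$, then
$H^\bullet(Y,T)=0$ and $\Ext^\bullet_\bH(X(T),Y)=0$.
\item[(b)] If $c(T')\neq c(T)$, then $H^\bullet(X(T'),T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:codim}(a) and (b), no weight of $Y$ is $W_I$-conjugate to
a weight of $T$. So $\Ext^\bullet_{\bH_I}$ vanishes between $Y$ and $T$, in
both directions.

(b) If $c(T')<c(T)$, apply (a) and Lemma \ref{lem:radical}. Suppose that
$c(T')>c(T)$, with $T'$ a datum for $\bH_{I'}$. As in (a), no weight of $X(T)$
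is $W_{I'}$-conjugate to a weight of $T'$. Since $J(T)$ has the same weights as
$X(T)$, we get $H^\bullet(X(T'),T)=\Ext^\bullet_{\bH_{I'}}(T',J(T))=0$.
\end{proof}

\begin{prop}\label{prop:criterion}
An irreducible $\bH$-module $L$ has a Cousin resolution if and only if
\begin{equation}\label{eq:V}
H^i(L,T)=0\quad\text{for all }T\text{ and all }i<\deg T.
\end{equation}
\end{prop}

\begin{proof}
Given a Cousin resolution, Lemma \ref{lem:orth}(b) yields
\begin{equation}\label{eq:shift}
H^i(L,T)\simeq H^{i-j}(\cX_j,T),\qquad j=\deg T,
\end{equation}
which implies \eqref{eq:V}.

Conversely, assume \eqref{eq:V}. Say that a module $Y$ has the property
$(\mathrm A_j)$ if it has a submodule $Y'$ whose constituents have degree $>j$
and such that $Y/Y'$ is a direct sum of irreducible modules of degree $j$. This
property passes to submodules and to direct sums. The module $Y_0=L$ satisfies
$(\mathrm A_0)$. We construct inductively exact sequences
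\[0\to Y_{j+1}\to\cX_j\to Y_j\to0,\]
where $\cX_j$ is a sum of standard modules of degree $j$ and $Y_{j+1}$
satisfies $(\mathrm A_{j+1})$.

Suppose that $Y_j$ has been constructed. Write $Y_j/Y_j'=\bigoplus_nL(T_n)$,
and put $\cX_j=\bigoplus_nX(T_n)$. By Lemma \ref{lem:orth}(a),
$\Ext^1(\cX_j,Y'_j)=0$, so the projection $\cX_j\to Y_j/Y'_j$ lifts to a map
$f_j:\cX_j\to Y_j$.

The cokernel of $f_j$ is a quotient of $Y_j'$. If it were non-zero, $Y_j$ would
have an irreducible quotient $L(T)$ with $\deg T>j$, so that $H^0(Y_j,T)\neq0$.
By Lemma \ref{lem:orth}(b), $H^\bullet(\cX_i,T)=0$ for $i<j$, and hence
\[H^j(L,T)\simeq H^{j-1}(Y_1,T)\simeq\cdots\simeq H^0(Y_j,T)\neq0.\]
This contradicts \eqref{eq:V}. So $f_j$ is surjective.

Its kernel $Y_{j+1}$ lies in the kernel of $\cX_j\to\bigoplus_nL(T_n)$, which
satisfies $(\mathrm A_{j+1})$ by Lemma \ref{lem:radical}. This completes the
induction. Since no degree exceeds $c(L)$, the process stops.
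\end{proof}

\begin{lemma}\label{lem:unique}
Let $\cX_\bullet\to Y$ and $\cX'_\bullet\to Y'$ be finite direct sums of Cousin
resolutions of irreducible $\bH$-modules, all of the same codimension. Every
homomorphism $Y\to Y'$ lifts to a unique morphism of complexes.
\end{lemma}

\begin{proof}
Let $B_j$ be the image of $\cX'_j$ in $\cX'_{j-1}$, with $B_0=Y'$. The
constituents of $B_{j+1}$ have degree $>j$, so
$\Ext^\bullet(\cX_j,B_{j+1})=0$ by Lemma \ref{lem:orth}(a). Thus
$\Hom(\cX_j,\cX'_j)\to\Hom(\cX_j,B_j)$ is bijective, and we conclude by
induction on $j$.
\end{proof}

\subsection{The vanishing theorem}\label{ssec:vanishing}

\begin{lemma}\label{lem:upper}
Let $L$ and $T$ be irreducible $\bH$-modules with the same central character,
$T$ being essentially tempered. Then $\Ext^i_\bH(L,T)=0$ for $i>c(L)+z$.
\end{lemma}

\begin{proof}
We use induction on $c(L)$. If $c(L)=0$, then $L$ and $T$ are both attached to
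the open orbit, so $L$ is essentially tempered by (G3). After a central twist,
both are tempered. Then $L$ is a summand of $\bH\otimes_{\bH_I}\delta$, with
$\delta$ a discrete series of some $\bH_I$, and $\Ext^i_\bH(L,T)$ is a summand
of $\Ext^i_{\bH_I}(\delta,T)$.

Let $T'$ be a constituent of $T|_{\bH_I}$ with the central character of
$\delta$. Its weights lie in the span of the $\alpha^\vee$, $\alpha\in I$, and
in $-\sum_{\alpha\in\Pi}\bR_{\geq0}\alpha^\vee$; so $T'$ is tempered. The
algebra $\bH_I$ is the tensor product of the algebra attached to the derived
group of $G_I$ and of the algebra of polynomial functions on $\ft^I$. By (E2)
and the K\"unneth formula, $\Ext^i_{\bH_I}(\delta,T')=0$ for $i>\dim\ft^I$.
Finally, let $y\in\fg_I$ be the nilpotent parameter of $\delta$. Then $s=h(y)$,
so $\mathrm{ad}\,y:\fg_0\to\fg_{-1}$ is surjective. Its kernel has dimension
$z$ and contains $\ft^I$. Hence $\dim\ft^I\leq z$, which settles this case.

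If $c(L)>0$, consider $0\to K\to X\to L\to0$ with $X$ standard. Since $c(T)=0$,
Lemma \ref{lem:orth}(b) gives $\Ext^i(L,T)\simeq\Ext^{i-1}(K,T)$. The
constituents of $K$ have codimension $<c(L)$, so the induction hypothesis
applies.
\end{proof}

\begin{prop}\label{prop:vanishing}
Every ladder module $L$ of $\bH$ satisfies \eqref{eq:V}.
\end{prop}

\begin{proof}
Let $T$ be a Langlands datum for $\bH_I$ with $H^i(L,T)\neq0$. Then
$\Ext^i_{\bH_I}(L',T)\neq0$ for some constituent $L'$ of $L|_{\bH_I}$. Let
$\lambda$ be a weight of $L'$. It is a weight of $L$, and it is $W_I$-conjugate
to the weights of $T$. By Proposition \ref{prop:numerical} and Lemma
\ref{lem:codim}(a),
\[\deg T=c(L)-c(T)=a(\lambda)-a^I(\lambda)=a_I(\lambda).\]
We now work with $\bH_I$, and write $c_I$, $z_I$ for $c$, $z$ relative to
$G_I$. By (E1), $\Ext_{\bH_I}^{r-i}(\widehat{L'},T^\dagger)\neq0$. The module
$\widehat{L'}$ is a ladder module with weight $-\lambda$. Lemma
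\ref{lem:upper}, Proposition \ref{prop:numerical} and Lemma \ref{lem:codim}(c)
give in turn
\[r-i\leq c_I(\widehat{L'})+z_I=a_I(-\lambda)+z_I=r-a_I(\lambda).\]
Hence $i\geq\deg T$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove that a Cousin resolution exists and is unique. Indeed,
each standard module can occur in only one degree, so the Euler characteristic
gives (1) and the description of the terms. For $\bH$, existence follows from
Propositions \ref{prop:criterion} and \ref{prop:vanishing}, and uniqueness from
Lemma \ref{lem:unique}. The case of $\cG$ reduces to that of $\widetilde\bH$
through the geometric model.

Let $\pi$ be a ladder module of $\widetilde\bH$. Its restriction to $\bH$ is a
direct sum of ladder modules of the same codimension. Let $\cX_\bullet$ be the
sum of their Cousin resolutions. For $\gamma\in\Gamma$, the basis element
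$N_\gamma\in\bC[\Gamma,\natural]$ gives an $\bH$-isomorphism from $\pi$ to its
twist by $\gamma$, and the twist of $\cX_\bullet$ is again a sum of Cousin
resolutions. By Lemma \ref{lem:unique}, $N_\gamma$ lifts uniquely to
$\cX_\bullet$. By uniqueness, the lifts satisfy the relations of
$\bC[\Gamma,\natural]$. So $\cX_\bullet\to\pi$ is a resolution by
$\widetilde\bH$-modules.

It remains to identify its terms. Grouping the summands by exponent, write
$\cX_j=\bigoplus_\nu\bH\otimes_{\bH_I}T_\nu$, where
$I=\{\alpha\in\Pi:\alpha(\nu)=0\}$ and $T_\nu$ is a direct sum of Langlands
data with exponent $\nu$. If $c(T)=c(T')$, Lemmas \ref{lem:radical} and
\ref{lem:orth}(a) give $\Hom(X(T),X(T'))\simeq\Hom(X(T),L(T'))$. So every map
$X(T)\to X(T')$ is zero or is induced by an isomorphism $T\to T'$. It follows
that $N_\gamma T_\nu=T_{\gamma\nu}$. Thus $\cX_j$ is the sum, over
representatives $\nu$ of the $\Gamma$-orbits, of the modules induced from the
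$\bH_I\rtimes\bC[\Gamma_\nu,\natural]$-modules $T_\nu$. These are semisimple by
Maschke's argument, since they are semisimple over $\bH_I$. So $\cX_j$ is a sum
of standard $\widetilde\bH$-modules of degree $j$.

Finally, two Cousin resolutions of $\pi$ are related by a unique
$\bH$-isomorphism, by the proof of Lemma \ref{lem:unique}. Being unique, it
commutes with the $N_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If $L$ is a ladder module, so is $\widehat L$, and Theorem \ref{thm:main}
applies to both. Conversely, assume that both have Cousin resolutions. The
discrete series $T$ has degree $c(L)$, and it is a summand of $\cX_{c(L)}$
because $m_T\neq0$. By \eqref{eq:shift}, $H^{c(L)}(L,T)\neq0$, and by (E1),
$H^{r-c(L)}(\widehat L,T^\dagger)\neq0$. Since $c(T^\dagger)=0$, condition
\eqref{eq:V} for $\widehat L$ gives $r-c(L)\geq c(\widehat L)$. The nilpotent
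parameter of $T$ is distinguished, so $z=0$. By Proposition
\ref{prop:numerical}, $L$ is a ladder module. The last assertion follows, since
a discrete series is its own Cousin resolution.
\end{proof}

\section{The representations of Atobe}\label{sec:atobe}

Let $F$ have characteristic zero, and let $\cG$ be $\mathbf{Sp}(2n,F)$ or the
split group $\mathbf{SO}(2n+1,F)$. For each self-dual cuspidal representation
$\rho$ of a general linear group, a datum of \cite{Ato24} provides a set
$X_\rho=\{x_1<\cdots<x_t\}$, an integer $l$ and a sign. The Langlands data of
the associated representation are the segments $\Delta_\rho[x_j,-x_{t-j+1}]$,
$j\leq l$, and a discrete series whose Jordan blocks
$\rho\boxtimes S_{2x_i+1}$, $l<i\leq t-l$, carry alternating signs. By
\cite{Ato24}, Proposition 3.6, a non-zero derivative $D_{\rho|\cdot|^x}$ of
such a representation is again of this kind, and is obtained by replacing
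$x\in X_\rho$ by $x-1$.

We use the geometric model given by the local Langlands correspondence
(\cite{AMS22}, \cite{Sol25}). Let $\sigma_0$ be the classical part of the
cuspidal support, and $b_\rho\geq0$ the point at which
$\rho|\cdot|^b\rtimes\sigma_0$ is reducible. The root system is a product over
$\rho$. The $\rho$-component of a weight is the sequence $(e_1,\ldots,e_m)$ of
the exponents of $\rho$ in a constituent of a minimal Jacquet module, up to a
global sign. The simple roots are the $e_i-e_{i+1}$, with $k=1$, together with
\begin{itemize}
\item $e_m$, with $k=b_\rho$, if $b_\rho\geq1$;
\item $2e_m$, with $k=1$, if $b_\rho=\frac12$;
\item $e_{m-1}+e_m$, with $k=1$, if $b_\rho=0$ and $m\geq2$.
\end{itemize}

\begin{prop}\label{prop:atobe}
Atobe's representations are ladder representations in the sense of
\S\ref{ssec:padic}.
\end{prop}

\begin{proof}
All the $e_i$ lie in $b_\rho+\bZ$, which settles the last root when
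$b_\rho=\frac12$. The square of $D_{\rho|\cdot|^x}$ kills Atobe's
representations, so $e_i\neq e_{i+1}$.

Let $b_\rho\geq1$. Taking derivatives, we reach one of Atobe's representations
with cuspidal support $\rho|\cdot|^{e_m}\otimes\sigma_0$. If it is a discrete
series, then $|e_m|=b_\rho$. Otherwise its discrete series part is $\sigma_0$,
whose largest Jordan block is $\rho\boxtimes S_{2b_\rho-1}$, and
$|e_m|=x_t>b_\rho-1$. In both cases $e_m\notin E_\alpha$.

Let $b_\rho=0$. We reach in the same way the cuspidal support
$\rho|\cdot|^{e_{m-1}}\otimes\rho|\cdot|^{e_m}\otimes\sigma_0$. Here $\sigma_0$
has no Jordan block attached to $\rho$. Since the signs alternate and the
exponents are integers, the discrete series part has none either. So there is
either one segment of length two, or two segments of length one with distinct
negative exponents. In both cases $|e_{m-1}|\neq|e_m|$.
\end{proof}

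The inclusion is strict. Let $\chi\neq1$ be a quadratic character, $\tau$ a
constituent of the representation $\chi\rtimes\mathbf 1$ of
$\mathbf{SL}_2(F)$, and $n\geq2$. The Langlands quotient of
$\chi|\cdot|^{n-1}\times\cdots\times\chi|\cdot|\rtimes\tau$ corresponds to the
trivial module of the algebra of type $D_n$, so it is a ladder representation.
It is not one of Atobe's, since $\tau$ is not square integrable.

\begin{cor}[Renard \cite{Ren26b}]
Let $\pi$ be one of Atobe's representations. Then $m_X=(-1)^{\deg X}$ whenever
$m_X\neq0$, and $\pi$ has a coresolution whose $j$-th term is the sum of the
corresponding costandard modules of degree $j$.
\end{cor}

\begin{proof}
The composite of the contragredient and of the
M\oe glin--Vign\'eras--Waldspurger involution is an exact contravariant functor
which fixes the irreducible representations and sends standard modules to
costandard modules. By Theorem \ref{thm:main} and Proposition \ref{prop:atobe},
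it therefore suffices to check that $|m_X|\leq1$. We read this from Atobe's
formula (\cite{Ato24}, Theorem 4.2, with the correction of Definition 4.1 given
in \cite{Ren26b}), one $\rho$ at a time.

A term of the formula is given by $l$ disjoint ordered pairs in $X_\rho$. An
increasing pair gives a segment. A decreasing pair gives two Jordan blocks with
a common sign, which is arbitrary. The unpaired exponents give blocks whose
signs, in increasing order, form the alternating word $u_0$ of the datum. The
term is counted with the sign of the resulting permutation, and only if it has
the cuspidal support of $\pi$.

A standard module $X$ occurring in the formula determines the increasing pairs
(an empty segment can only pair $x$ with $-x-1$), and the word $u$ formed by
the signs of the other exponents. Suppose that two consecutive letters of $u$
are equal. The two exponents cannot both be unpaired. Exchanging them is a
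sign-reversing involution on the terms equal to $X$ in which they are not
paired with each other. In the remaining terms we delete this pair, which
changes $m_X$ at most by a sign. Repeating this, we reach an alternating word.
By M\oe glin's description of cuspidal supports (see \cite{Xu17}), the
deletions do not change $\sigma_0$, and $\sigma_0$ determines an alternating
word once the parity of its length is given. So the word reached is $u_0$. No
pair remains to be chosen, and $m_X=\pm1$.
\end{proof}

\end{document}
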